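\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\RNN}{\R^{N\times N}}
\newcommand{\SN}{\mathbb S^{N-1}}
\newcommand{\GG}{\mathbb G}
\newcommand{\MM}{\mathbf M}
\newcommand{\haus}{\mathscr H^{N-1}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\img}{\mathrm{im}_{\rm G}}
\newcommand{\imt}{\mathrm{im}_{\rm T}}
\newcommand{\cY}{\mathcal Y}
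\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{\emph{#1.}}}

\title[Nematic elastomers with superlinear growth in the minors]
{Quasistatic Evolution of Nematic Elastomers\\ with Superlinear Growth in the Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of energetic solutions for the Barchiesi--DeSimone model of nematic
elastomers, in which the director is defined on the deformed configuration. The only
coercivity required of the polyconvex elastic density is that it grow superlinearly in the
minors and blow up under compression. Earlier results needed growth above the critical power
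$N-1$ in the deformation gradient and a doubling condition. Time-dependent boundary conditions
are treated without confinement and without uniform continuity of the Kirchhoff stress. The
proof replaces the topological degree by the observation that the deformed configuration is the
positivity set of a Sobolev function. We also show that superlinear growth in the cofactor
cannot be weakened to linear growth. For every $N\ge3$ we construct an isotropic polyconvex
density with growth $N-1$ and a smooth body force for which the elastic energy has no
cavity-free minimizer. For $N=3$ this density is asymptotically neo-Hookean.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In the model of Barchiesi and DeSimone \cite{BD}, the state of a nematic elastomer with
reference configuration $\Omega\subset\R^N$ consists of a deformation $y\colon\Omega\to\R^N$ and
a director $n\colon y(\Omega)\to\SN$. Its energy is
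\begin{equation}\label{eq:intro}
\int_\Omega W(Dy,n\circ y)\,dx+\int_{y(\Omega)}|Dn|^2\,d\xi .
\end{equation}
To give a meaning to the second integral, one usually identifies $y(\Omega)$ with an open set
constructed by means of the topological degree. This requires $y$ to be continuous on almost
every sphere, and hence $W$ to grow faster than $|Dy|^{N-1}$. The restriction excludes, for
instance, three-dimensional Mooney--Rivlin materials.

No such restriction is present in pure elasticity. There, Giaquinta, Modica and Sou\v cek
\cite{GMS89} obtain minimizers as soon as the polyconvex density is superlinear in the minors of
$Dy$. We show that the same coercivity suffices for \eqref{eq:intro}, both for the static
problem and for its rate-independent evolution. We then show that its cofactor part cannot be
omitted.

\subsection{Review of the literature}
Minimizers of \eqref{eq:intro} were found in \cite{BD} for incompressible deformations in
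$W^{1,N}$, and by Barchiesi, Henao and Mora-Corral \cite{BHM} for cavity-free deformations in
$W^{1,p}$ with $p>N-1$. Quasistatic evolutions for the related magnetoelastic model were
constructed in \cite{KSZ,BDK} for $p>N$ and in \cite{Br} for $p>N-1$. Henao and Stroffolini
\cite{HS} treated the static problem in Orlicz--Sobolev spaces $W^{1,A}$ under the condition
\begin{equation}\label{eq:I}
\int_1^\infty\Big(\frac{s}{A(s)}\Big)^{\frac1{N-2}}ds<\infty
\qquad\text{(void if $N=2$).}
\end{equation}
Bresciani, Friedrich and Mora-Corral \cite{BFM} allow for cavitation and fracture, again for
$p>N-1$. Homeomorphic minimizers in magnetoelasticity are studied in \cite{DS}.

The work closest to ours is that of Bresciani and Stroffolini \cite{BS}. They prove the existence
of energetic solutions when $A$ satisfies \eqref{eq:I} and the doubling condition $(\Delta_2)$.
Their first theorem concerns fixed boundary data. Their second allows the boundary data to move,
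provided that the body is confined to a bounded set and that $W$ satisfies further monotonicity
and uniform continuity conditions.

For pure elasticity with the critical growth $N-1$ and no superlinear control of the cofactor,
Conti and De Lellis \cite{CDL} showed that cavity-free maps do not form a weakly closed class.
Barchiesi, Henao, Mora-Corral and Rodiac introduced a relaxed energy \cite{BHMR1} and recently
exhibited a Lavrentiev gap for the neo-Hookean energy \cite{BHMR2}. Minimizers in the weak
closure of homeomorphisms, which is a different class, are obtained in \cite{DHM,CDH}. These
results do not decide whether the infimum over cavity-free maps is attained.

\subsection{Main results}
Our first result is Theorem~\ref{thm:main}. It contains both existence theorems of \cite{BS} and
improves them in three respects.
\begin{enumerate}[label=(\alph*)]
\item The N-function $A$ is arbitrary: neither \eqref{eq:I} nor $(\Delta_2)$ is assumed. For
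$N\ge4$ we ask for superlinear growth in the intermediate minors as well, which is automatic
under \eqref{eq:I}.
\item Moving boundary data and applied loads are allowed together, without confinement. The
velocity of the boundary data need only be integrable in time with Lipschitz values.
\item For moving boundary data, the only additional conditions on $W$ are differentiability and
the usual bound on the Kirchhoff stress. Incompressible materials are included.
\end{enumerate}
Already the static existence statement appears to be new when \eqref{eq:I} fails.

The main point is the definition of the state space. Let $\delta$ be the distance from
$\partial\Omega$. For a cavity-free deformation, the function
$u_y(\xi)=\sum_{y(x)=\xi}\delta(x)$ belongs to $W^{1,1}(\R^N)$, and its positivity set is the
deformed configuration. We call a director admissible if its product with $\min\{u_y,1\}$ is a
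Sobolev function on $\R^N$ and its gradient is square integrable. Under the hypotheses of
\cite{BS} this gives exactly the usual state space (Proposition~\ref{prop:consistent}).
Compactness (Theorem~\ref{thm:compact}) then follows from Rellich's theorem, without degree
theory or local invertibility.

Our second result is Theorem~\ref{thm:counter}. If $W\ge c|F|^p$ with $p>N-1$, superlinear growth
in $\cof F$ is automatic. We show that it cannot be omitted for any $p\le N-1$, even at the
endpoint. The counterexample has the form $\Psi(|F|)+H(\det F)$, where $\Psi$ is convex and
$\Psi(s)/s^{N-1}$ has a positive finite limit. Whether non-attainment can occur for the exact
neo-Hookean choice $N=3$, $\Psi(s)=s^2$ is not decided here.

Several ingredients have precedents. Pushing forward test functions is a standard device for
quasiregular maps \cite[Chapter~14]{HKM}. For injective $y$ the regularity of $u_y$ amounts to
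that of $y^{-1}$, see \cite{MQY,HM}. Sobolev spaces on quasi-open sets go back to \cite{KM}.
Convergence of images and compositions for almost everywhere injective, approximately
differentiable maps is studied in \cite{BFM}. Boundary data are handled by composition, as in
\cite{FM,Laz,BS}. The passage to continuous time, including the principle that convergence of
energies forces convergence of stresses, follows \cite{DFT,FM,MR}. In the counterexample, a
cavity is removed through a thin tube, as in the dipole constructions of \cite{CDL,BHMR1}, and
the inductive choice of $\Psi$ is in the spirit of the Borwein--Preiss variational principle
\cite{BP}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:compact} introduces the state
space and proves the compactness result. Section~\ref{sec:evol} is devoted to quasistatic
evolutions and Section~\ref{sec:counter} to the counterexample. The appendix contains an
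inequality in Orlicz spaces and the comparison with the state space of \cite{BS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $N\ge2$, the set $\Omega\subset\R^N$ is a bounded Lipschitz domain, and
$\delta(x):=\dist(x,\partial\Omega)$. We write $|E|$ for Lebesgue measure, and $\MM(F)$ for the
vector of all minors of $F\in\RNN$ of orders $1,\dots,N$. Boundary values are traces.
Equi-integrable sequences are understood to be bounded in $L^1$.

An N-function is a convex function $A\colon[0,\infty)\to[0,\infty)$ vanishing only at $0$, with
$A(s)/s\to0$ as $s\to0$ and $A(s)/s\to\infty$ as $s\to\infty$. We denote by $\bar A$ its
conjugate, by $L^A$ the Orlicz space with the Luxemburg norm, and by $M^{\bar A}$ the closure of
the bounded functions in $L^{\bar A}$. We use the inequalities
$\|v\|_{L^A}\le1+\int A(|v|)$ and $\int|v||w|\le2\|v\|_{L^A}\|w\|_{L^{\bar A}}$. Results of
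\cite{BS} are numbered as in its arXiv version of August 2024.

\subsection{Cartesian maps}
\begin{definition}[Admissible deformations]
A map $y\in W^{1,1}(\Omega;\R^N)$ with $\MM(Dy)\in L^1$ is \emph{Cartesian} if
\begin{equation}\label{eq:cart}
\int_\Omega(\mathrm{id},y)^*d\omega=0
\end{equation}
for every smooth $(N-1)$-form $\omega$ with compact support in $\Omega\times\R^N$. We denote by
$\cY$ the set of Cartesian maps with $\det Dy>0$ almost everywhere.
\end{definition}

For forms with $N-1$ differentials in the target variables, \eqref{eq:cart} is equivalent to the
divergence identities
\begin{equation}\label{eq:div}
\int_\Omega\varphi\,(\Div\psi)\circ y\,\det Dy\,dx=-\int_\Omega(\psi\circ y)\cdot(\cof Dy)D\varphi\,dx,
\quad\varphi\in C_c^\infty(\Omega),\ \psi\in C_c^\infty(\R^N;\R^N).
\end{equation}
The other components of \eqref{eq:cart} involve only minors of order at most $N-1$. By smooth
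approximation they hold for every $y\in W^{1,N-1}$. Therefore $\cY\cap W^{1,N-1}$ is the usual
class of cavity-free maps, defined by \eqref{eq:div} together with $\det Dy\in L^1$ and
$\det Dy>0$. We shall use the following result of \cite{GMS89}, see also \cite[Section~3.3]{GMS}.

\begin{theorem}[Closure]\label{thm:GMS}
Let $y_k$ be Cartesian maps with $y_k\to y$ in $L^1$, and suppose that $\MM(Dy_k)$ converges
weakly in $L^1$. Then $y$ is Cartesian and $\MM(Dy_k)\wk\MM(Dy)$ in $L^1$.
\end{theorem}

\subsection{Geometric image and push-forward}
Let $y\in\cY$, and let $\Omega_y$ be the set, of full measure, where $y$ is approximately
differentiable with gradient $Dy$. The geometric image of a measurable set $E\subset\Omega$ is
$\img(y,E):=y(E\cap\Omega_y)$. We set $\Omega^y:=\img(y,\Omega)$. If $\varphi\det Dy\in L^1(\Omega)$,
define
\[
y_\#\varphi(\xi):=\sum_{x\in\Omega_y,\ y(x)=\xi}\varphi(x).
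\]
By the area formula \cite[Section~3.1]{GMS}, for every bounded measurable $\psi$,
\begin{equation}\label{eq:area}
\int_{\R^N}\psi\,y_\#\varphi\,d\xi=\int_\Omega(\psi\circ y)\,\varphi\det Dy\,dx .
\end{equation}
In particular $|\img(y,E)|\le\int_E\det Dy\,dx$. Moreover, preimages of null sets under $y$ are
null, which is Lusin's condition $(\mathrm N^{-1})$.

\begin{lemma}[Regularity of the push-forward]\label{lem:push}
Let $y\in\cY$, and let $\varphi$ be Lipschitz on $\overline\Omega$ with $\varphi=0$ on
$\partial\Omega$. Then $y_\#\varphi\in W^{1,1}(\R^N)$ and, for every measurable $E\subset\R^N$,
\begin{equation}\label{eq:pushgrad}
\int_E|D(y_\#\varphi)|\,d\xi\le\int_{y^{-1}(E)}|\cof Dy|\,|D\varphi|\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Approximating $\varphi$ by test functions whose gradients converge boundedly almost everywhere,
we see that \eqref{eq:div} holds for $\varphi$. Since $\cof Dy=(\det Dy)(Dy)^{-\top}$, formula
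\eqref{eq:area} turns \eqref{eq:div} into $D(y_\#\varphi)=y_\#\big((Dy)^{-\top}D\varphi\big)$.
A second application of \eqref{eq:area} gives \eqref{eq:pushgrad}.
\end{proof}

\section{Compactness result}\label{sec:compact}

\subsection{Directors on the geometric image}
For $y\in\cY$ set
\[
u_y:=y_\#\delta,\qquad\rho_y:=\min\{u_y,1\}.
\]
Both functions belong to $W^{1,1}(\R^N)$, and their positivity set is $\Omega^y$. Directors will
always be extended by zero outside $\Omega^y$.

\begin{definition}[Admissible states]\label{def:Q}
The set $\cQ$ consists of the pairs $q=(y,n)$, with $y\in\cY$ and $n\colon\Omega^y\to\SN$
measurable, such that $\rho_yn\in W^{1,1}(\R^N;\R^N)$ and
\begin{equation}\label{eq:product}
D(\rho_yn)=n\otimes D\rho_y+\rho_yG
\end{equation}
for some $G\in L^2(\R^N;\RNN)$ vanishing outside $\Omega^y$. We write $Dn:=G$ and $z:=n\circ y$.
\end{definition}

The field $G$ is unique: on $\Omega^y$ it is the approximate gradient of $n$. The choice of the
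weight $\delta$ is immaterial. Indeed, let $w\in W^{1,1}(\R^N)$ with $0\le w\le C\rho_y$. Letting
$\eps\to0$ in $w(\rho_y+\eps)^{-1}\rho_yn$ shows that \eqref{eq:product} holds with $w$ in place
of $\rho_y$. The next result is proved in the appendix.

\begin{proposition}[Consistency]\label{prop:consistent}
Let $A$ be an N-function satisfying $(\Delta_2)$ and \eqref{eq:I}, and let
$y\in\cY\cap W^{1,A}(\Omega;\R^N)$. Let $\imt(y,\Omega)$ be the topological image of
\cite{HS,BS}, an open set which agrees with $\Omega^y$ up to a null set. Then $(y,n)\in\cQ$ if and
only if $n\in W^{1,2}(\imt(y,\Omega);\SN)$, and in this case $Dn$ is the weak gradient of $n$.
\end{proposition}

By \eqref{eq:area}, the pair $(y,z)$ determines $n$ almost everywhere. Hence
\[
\mathsf d(q,\hat q):=\|y-\hat y\|_{L^1(\Omega)}+\|z-\hat z\|_{L^1(\Omega)}
\]
is a metric on $\cQ$. Convergence and measurability in $\cQ$ refer to this metric.

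\subsection{Compactness result}
\begin{theorem}[Compactness]\label{thm:compact}
Let $q_k=(y_k,n_k)\in\cQ$. Assume that $(y_k)$ is bounded in $L^1$, that $(\MM(Dy_k))$ is
equi-integrable, that $(Dn_k)$ is bounded in $L^2$, and that
\begin{equation}\label{eq:smalldet}
\lim_{\sigma\to0^+}\sup_k|\{\det Dy_k<\sigma\}|=0 .
\end{equation}
Then there is $q=(y,n)\in\cQ$ such that, along a subsequence:
\begin{enumerate}[label=(\roman*)]
\item $y_k\to y$ and $\MM(Dy_k)\wk\MM(Dy)$ in $L^1(\Omega)$;
\item $\chi_{\Omega^{y_k}}\to\chi_{\Omega^y}$ and $n_k\to n$ in $L^1(\R^N)$, and $Dn_k\wk Dn$ in
$L^2(\R^N)$;
\item $v_k\circ y_k\to v\circ y$ in measure whenever $v_k\to v$ in measure on $\R^N$.
\end{enumerate}
In particular $z_k\to z$ in $L^1(\Omega)$, so that $q_k\to q$ in $\cQ$.
\end{theorem}

\begin{proof}
We pass to subsequences without relabeling.

\emph{Step 1 (Deformations).} The theorems of Rellich and Dunford--Pettis, together with
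Theorem~\ref{thm:GMS}, give a Cartesian map $y$ satisfying (i). We may assume that $y_k\to y$
almost everywhere. On the set $\{\det Dy\le0\}$ the positive functions $\det Dy_k$ tend to zero
in $L^1$. This set is therefore null by \eqref{eq:smalldet}, and $y\in\cY$.

\emph{Step 2 (Deformed configurations).} Write $u_k,\rho_k,u,\rho$ for
$u_{y_k},\rho_{y_k},u_y,\rho_y$. For bounded continuous $\psi$, the functions $\psi\circ y_k$
converge boundedly almost everywhere, so \eqref{eq:area} and (i) give
$\int\psi u_k\to\int\psi u$. By Lemma~\ref{lem:push}, $(u_k)$ is bounded in $W^{1,1}(\R^N)$.
Hence $u_k\to u$ in $L^1_{\rm loc}$ and almost everywhere. Since also $\int u_k\to\int u$, we
obtain $u_k\to u$ in $L^1(\R^N)$.

For measurable $E\subset\R^N$ and $\sigma>0$, formula \eqref{eq:area} yields
\[
|y_k^{-1}(E)|\le|\{\delta<\sigma\}|+|\{\det Dy_k<\sigma\}|+\sigma^{-2}\int_Eu_k\,d\xi ,
\]
and the same holds for $y$. Therefore
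\begin{equation}\label{eq:unifN}
|y^{-1}(E)|+\sup_k|y_k^{-1}(E)|\to0\qquad\text{as }|E|\to0 .
\end{equation}
By \eqref{eq:pushgrad}, \eqref{eq:unifN} and the equi-integrability of the cofactors, $(Du_k)$ is
equi-integrable. Thus $\rho_k\to\rho$ in $L^1$ and almost everywhere, and
$D\rho_k\wk D\rho$ in $L^1_{\rm loc}$.

The pointwise convergence of $u_k$ gives $|\Omega^y\setminus\Omega^{y_k}|\to0$. Conversely,
$u_k\ge\sigma$ on $\img(y_k,\{\delta\ge\sigma\})$, whence
\[
|\Omega^{y_k}\setminus\Omega^y|\le\int_{\{\delta<\sigma\}}\det Dy_k\,dx+\sigma^{-1}\|u_k-u\|_{L^1}.
\]
Letting $k\to\infty$ and then $\sigma\to0$, we find $\chi_{\Omega^{y_k}}\to\chi_{\Omega^y}$ in $L^1$.

\emph{Step 3 (Directors).} By \eqref{eq:product}, $w_k:=\rho_kn_k$ is bounded in
$W^{1,1}(\R^N;\R^N)$. Hence $w_k\to w$ in $L^1_{\rm loc}$ and almost everywhere, with $|w|=\rho$.
Set $n:=w/\rho$ on $\Omega^y$. Then $n_k\to n$ almost everywhere on $\Omega^y$. By Step~2,
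$n_k\to n$ in $L^1(\R^N)$, and we may assume convergence almost everywhere on $\R^N$.

Let $G$ be a weak $L^2$ limit of $(Dn_k)$. It vanishes outside $\Omega^y$ by Step~2. In
\[
Dw_k=n_k\otimes D\rho_k+\rho_kDn_k ,
\]
each product has one factor converging boundedly almost everywhere and one converging weakly in
$L^1_{\rm loc}$. Hence $Dw=n\otimes D\rho+\rho G$, which belongs to $L^1(\R^N)$. Thus
$(y,n)\in\cQ$, $Dn=G$, and (ii) holds.

\emph{Step 4 (Compositions).} Let $v_k\to v$ in measure. By \eqref{eq:unifN},
$v_k\circ y_k-v\circ y_k\to0$ in measure. By Lusin's theorem, $v$ agrees with a continuous
function $\tilde v$ outside a set $E$ of arbitrarily small measure. We have
$\tilde v\circ y_k\to\tilde v\circ y$ almost everywhere, and the preimages of $E$ are uniformly
small by \eqref{eq:unifN}. This proves (iii).
\end{proof}

\section{Quasistatic evolution}\label{sec:evol}

\subsection{Setting of the problem}
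We treat fixed and moving boundary data together. Fix $T>0$ and an arbitrary N-function $A$.

\runin{Boundary data}
Let $V\colon[0,T]\times\R^N\to\R^N$ be a Borel field with
\[
|V_t(0)|+\mathrm{Lip}(V_t)\le\lambda_0(t),\qquad\lambda_0\in L^1(0,T).
\]
Let $\Phi_{t,s}$ be its flow, so that $\partial_t\Phi_{t,s}=V_t\circ\Phi_{t,s}$ and
$\Phi_{s,s}=\mathrm{id}$. Fixed boundary data correspond to $V=0$. Let
$\Lambda\subset\partial\Omega$ be $\haus$-measurable with $\haus(\Lambda)>0$, and let
$d\in L^1(\Lambda;\R^N)$.

\runin{State space}
Let $O\subset\R^N$ be an open set with $\Phi_{t,s}(O)=O$ for all $s,t$. The unconfined case is
$O=\R^N$. We set
\[
\cQ_t:=\{(y,n)\in\cQ:\ y\in O\text{ a.e. in }\Omega,\ \ y=\Phi_{t,0}\circ d\text{ on }\Lambda\}.
\]

\runin{Nematoelastic energy}
For $q=(y,n)\in\cQ$ let
\[
I(q):=\int_\Omega W(Dy,z)\,dx+\int_{\Omega^y}|Dn|^2\,d\xi ,
\]
where $W\colon\RNN\times\SN\to[0,\infty]$ satisfies the following.
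\begin{enumerate}[label=(W\arabic*)]
\item \emph{Lower semicontinuity:} $W$ is lower semicontinuous, and $W(F,z)=\infty$ if
$\det F\le0$.
\item \emph{Coercivity:} $W(F,z)\ge A(|F|)$ and, uniformly in the remaining variables,
\[
\frac{W(F,z)}{|\MM(F)|}\to\infty\ \text{ as }|F|\to\infty,\qquad
W(F,z)\to\infty\ \text{ as }\det F\to0^+ .
\]
\item \emph{Polyconvexity:} $W(F,z)=\widehat W(\MM(F),z)$, where $\widehat W(\cdot,z)$ is convex
with values in $[0,\infty]$ for every $z$.
\end{enumerate}
Only when $V\neq0$ do we need one more assumption. Let either $\GG=GL_+(N)$, or else $\GG=SL(N)$
and $\Div V_t=0$ for almost every $t$. Denote by $\mathfrak g$ the Lie algebra of $\GG$.
\begin{enumerate}[label=(W\arabic*),start=4]
\item \emph{Stress bound:} $W$ is finite and continuous on $\GG\times\SN$, infinite elsewhere, and
$W(\cdot,z)\in C^1(\GG)$ for every $z$. The Kirchhoff stress $K(F,z)\in\mathfrak g$, defined by
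\[
K(F,z):Z=\frac{d}{d\eps}\Big|_{\eps=0}W(e^{\eps Z}F,z)\qquad\text{for }Z\in\mathfrak g,
\]
satisfies $|K|\le C(W+1)$.
\end{enumerate}
For $\GG=GL_+(N)$ we have $K=\partial_FW\,F^\top$.

\begin{example}
Let $N=3$, $\mu>0$, and $L(z):=\mu^{-1}z\otimes z+\sqrt\mu\,(\mathrm I-z\otimes z)$. For any
$p,r>1$, the density
\[
W(F,z)=|L(z)F|^p+|\cof(L(z)F)|^r+(\det F)^2-1-2\log\det F
\]
satisfies (W1)--(W4) with $A(s)=cs^p$. In the Mooney--Rivlin case $p=r=2$ we have $W\le Cs^2$ at
$F=\mathrm{diag}(s,s^{-1},1)$ for $s\ge1$, so no admissible $A$ satisfies \eqref{eq:I}.
\end{example}

\runin{Applied loads}
Let $X:=M^{\bar A}$. If $O$ is bounded, we also allow $X:=L^1$. We assume
\begin{equation}\label{eq:loads}
f\in W^{1,1}(0,T;X(\Omega)),\qquad g\in W^{1,1}(0,T;X(\partial\Omega)),\qquad
\tilde h\in W^{1,1}(0,T;L^1(O)).
\end{equation}
Here all loads are $\R^N$-valued, and $\tilde h_t:=(h_t\circ\Phi_{t,0})\det D\Phi_{t,0}$ is the
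pull-back of the external field $h_t$. Define $b_t$ by
$\partial_t\tilde h_t=(b_t\circ\Phi_{t,0})\det D\Phi_{t,0}$. For regular $h$, this means
$b=\dot h+(Dh)V+(\Div V)h$. For $q\in\cQ_t$ with $I(q)<\infty$ we set
\[
\cL(t,q):=\int_\Omega f_t\cdot y\,dx+\int_{\partial\Omega}g_t\cdot y\,d\haus
+\int_{\Omega^y}h_t\cdot n\,d\xi,\qquad\cE(t,q):=I(q)-\cL(t,q).
\]
If $I(q)=\infty$, we set $\cE(t,q):=\infty$. The power of the loading is
\begin{align*}
\cP(t,q):={}&\int_\Omega K(Dy,z):(DV_t\circ y)\,dx
+\int_{\Omega^y}\big(|Dn|^2\mathrm I-2Dn^\top Dn\big):DV_t\,d\xi\\
&-\int_\Omega(\dot f_t\cdot y+f_t\cdot V_t\circ y)\,dx
-\int_{\partial\Omega}(\dot g_t\cdot y+g_t\cdot V_t\circ y)\,d\haus
-\int_{\Omega^y}b_t\cdot n\,d\xi .
\end{align*}
The first integral is omitted when $V=0$. We put $\cP(t,\cdot):=0$ on the null set of times at
which the data in this formula are not defined.

\runin{Dissipation distance}
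We set $\cD(q,\hat q):=\|z-\hat z\|_{L^1(\Omega)}$, and denote by $\Var(q;[0,t])$ the total
variation with respect to $\cD$ of a curve $r\mapsto q_r$ on $[0,t]$.

\runin{Quasistatic evolution}
A state $q\in\cQ_t$ is \emph{stable at time $t$} if $\cE(t,q)<\infty$ and
\[
\cE(t,q)\le\cE(t,\hat q)+\cD(q,\hat q)\qquad\text{for all }\hat q\in\cQ_t .
\]

\begin{theorem}[Existence of energetic solutions]\label{thm:main}
Assume {\rm(W1)--(W3)} and \eqref{eq:loads}. If $V\ne0$, assume also {\rm(W4)}. Then
$\cE(t,\cdot)$ attains its minimum on $\cQ_t$ whenever it is not identically infinite. Moreover,
for every $q^0$ stable at time $0$ there is a measurable curve $t\mapsto q_t\in\cQ_t$ with
$q_0=q^0$, such that $t\mapsto\cP(t,q_t)$ is integrable and, for all $t\in[0,T]$:
\begin{enumerate}[label=(\roman*)]
\item \emph{Global stability:} $q_t$ is stable at time $t$;
\item \emph{Energy-dissipation balance:}
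\[
\cE(t,q_t)+\Var(q;[0,t])=\cE(0,q^0)+\int_0^t\cP(r,q_r)\,dr .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{BS}]
Under the hypotheses of \cite{BS}, the states of finite energy are the same there and here, by
Proposition~\ref{prop:consistent} and Lemma~\ref{lem:poincare}. The coercivity assumed there
implies (W2), because \eqref{eq:I} gives $s^{N-2}=o(A(s))$. The time regularity of the loads is
read as in \eqref{eq:loads}, since \cite{BS} uses their differentiability almost everywhere.

Then \cite[Theorem~4.2]{BS} is the case $V=0$, $O=\R^N$. To recover \cite[Theorem~5.2]{BS}, with
its bi-Lipschitz maps $d_t$ of a bounded set $O$ onto itself, take for $V_t$ a Lipschitz extension
of $\dot d_t\circ d_t^{-1}$. The condition on $\tilde h$ follows from \cite[Lemma~A.2]{BS}. Our
$\cP$ is the derivative computed in \cite[Proposition~5.6]{BS}, written in the deformed
configuration. The power displayed before Theorem~5.2 there differs from that derivative in its
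load terms.
\end{remark}

\subsection{Coercivity and lower semicontinuity}
For $R>0$ let $\cK_R:=\{q\in\cQ:I(q)+\|y\|_{L^1}\le R\}$. By (W2), every sequence in $\cK_R$
satisfies the assumptions of Theorem~\ref{thm:compact}. If it converges in $\cQ$, then all the
conclusions of that theorem hold for the whole sequence.

\begin{lemma}[Lower semicontinuity and convergence of stresses]\label{lem:lsc}
Let $q_k\in\cK_R$ and $q_k\to q$. Then $I(q)\le\liminf I(q_k)$. In particular, $\cK_R$ is compact.
If $I(q_k)\to I(q)$, then $Dn_k\to Dn$ in $L^2$ and, under {\rm(W4)},
$K(Dy_k,z_k)\wk K(Dy,z)$ in $L^1$.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence for which $(Dy_k)$ generates a Young measure $(\nu_x)$;
see \cite[Section~3]{Mu} for the standard properties used below. As $z_k\to z$ in measure,
$(Dy_k,z_k)$ generates $\nu_x\otimes\delta_{z(x)}$. Equi-integrability gives
$\langle\nu_x,\MM\rangle=\MM(Dy(x))$. For every matrix $G$, the vector $\MM(GF)$ depends linearly
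on $\MM(F)$. Hence (W3) and Jensen's inequality give, for almost every $x$ and all $G$,
\begin{equation}\label{eq:jensen}
\int W(GF,z(x))\,d\nu_x(F)\ge W(G\,Dy(x),z(x)).
\end{equation}
In finite dimensions this needs no semicontinuity of $\widehat W$. By (W1), for every measurable
$E\subset\Omega$,
\begin{equation}\label{eq:lscE}
\liminf_k\int_EW(Dy_k,z_k)\,dx\ge\int_E\langle\nu_x,W(\cdot,z(x))\rangle\,dx\ge\int_EW(Dy,z)\,dx .
\end{equation}
Together with $Dn_k\wk Dn$, this proves the first assertion.

Suppose that $I(q_k)\to I(q)$. Then both terms of $I$ converge, so $Dn_k\to Dn$ in $L^2$.
Applying \eqref{eq:lscE} to $E$ and to $\Omega\setminus E$, we see that
$W(Dy_k,z_k)\wk W(Dy,z)$ in $L^1$. In particular, this sequence is equi-integrable. Moreover,
equality holds in \eqref{eq:jensen} for $G=\mathrm I$ and almost every $x$.

Now assume (W4). Then $\nu_x$ is concentrated on $\GG$. Take $G=e^{\eps Z}$ with
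$Z\in\mathfrak g$. The difference of the two sides of \eqref{eq:jensen} has a minimum at $\eps=0$.
By (W4) and Gronwall's lemma, $|\partial_\eps W(e^{\eps Z}F,z)|\le C_Z(W(F,z)+1)$ for
$|\eps|\le1$. We may therefore differentiate under the integral sign, and we obtain
\[
\langle\nu_x,K(\cdot,z(x))\rangle=K(Dy(x),z(x)).
\]

Next, $K$ is continuous on $\GG\times\SN$. Indeed, for $a\otimes a'\in\mathfrak g$ the function
$\tau\mapsto W((\mathrm I+\tau a\otimes a')F,z)$ is convex near $0$ and depends continuously on
$(F,z)$. Its derivative $K(F,z):a\otimes a'$ at $0$ then does so too, and such rank-one matrices
span $\mathfrak g$. Finally, the sublevels of $W$ are compact subsets of $\GG\times\SN$, and
$|K(Dy_k,z_k)|\le C(W(Dy_k,z_k)+1)$ is equi-integrable. Hence $K(Dy_k,z_k)$ converges weakly to
its Young measure average, which is $K(Dy,z)$.
\end{proof}

\begin{lemma}[Estimates for the loads]\label{lem:loads}
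The following hold.
\begin{enumerate}[label=(\roman*)]
\item There are $c>0$ and $\lambda\in L^1(0,T)$ such that, for all $t$ and all $q\in\cQ_t$ with
$I(q)<\infty$,
\begin{equation}\label{eq:coerc}
1+I(q)+\|y\|_{L^1}\le C(\cE(t,q)+c),\qquad|\cP(t,q)|\le\lambda(t)(\cE(t,q)+c).
\end{equation}
\item Let $q_k\in\cQ_t\cap\cK_R$ and $q_k\to q$. Then $q\in\cQ_t$ and $\cL(t,q_k)\to\cL(t,q)$. If
also $I(q_k)\to I(q)$, then $\cP(t,q_k)\to\cP(t,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|y\|_*$ be the sum of the norms of $y$ in $L^A(\Omega)$ and $L^A(\partial\Omega)$. If
$X=L^1$, use the $L^\infty$ norms instead. The boundary data are uniformly bounded in
$L^1(\Lambda)$. By Lemma~\ref{lem:poincare} in the first case, and by confinement in the second,
\begin{equation}\label{eq:star}
\|y\|_*\le C(1+I(q))\qquad\text{for }q\in\cQ_t .
\end{equation}

\emph{Claim (i).} The curves $f$ and $g$ have compact range in $X$, where bounded functions are
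dense. Thus, given $\eps>0$, each $f_t$ and $g_t$ is the sum of a function bounded by $C_\eps$ and
a function with $X$-norm at most $\eps$. Also $\|h_t\|_{L^1}=\|\tilde h_t\|_{L^1}$ is bounded.
Using \eqref{eq:star} and the Poincar\'e and trace inequalities in $W^{1,1}$, we get
\[
|\cL(t,q)|\le C\eps(1+I(q))+C_\eps(1+\|Dy\|_{L^1}).
\]
Since $A$ is superlinear, it follows that $|\cL|\le\frac12I+C$. This gives the first estimate.
From (W4), \eqref{eq:star} and $|V_t(\xi)|\le\lambda_0(t)(1+|\xi|)$ we obtain
\[
|\cP(t,q)|\le C\big(\lambda_0(t)+\|\dot f_t\|_X+\|\dot g_t\|_X+\|b_t\|_{L^1}\big)(1+I(q)),
\]
which gives the second.

\emph{Claim (ii).} The $W^{1,1}$ trace inequality, applied to $(1-\delta/\sigma)^+(y_k-y)$, gives
\[
\|y_k-y\|_{L^1(\partial\Omega)}\le C\int_{\{\delta<\sigma\}}|Dy_k-Dy|\,dx
+C_\sigma\|y_k-y\|_{L^1(\Omega)} .
\]
By equi-integrability, $y_k\to y$ in $L^1(\partial\Omega)$. The condition $y\in O$ almost
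everywhere means $|\Omega^y\setminus O|=0$, and this passes to the limit by
Theorem~\ref{thm:compact}(ii). Hence $q\in\cQ_t$.

By \eqref{eq:star} and the density of bounded functions in $X$, we have
$\int|\phi||y_k-y|\to0$ for every $\phi\in X$, both on $\Omega$ and on $\partial\Omega$. Since
$V_t$ is Lipschitz and $n_k\to n$ boundedly in measure, $\cL$ and the last three integrals in
$\cP$ converge. If $I(q_k)\to I(q)$, the first two integrals converge by Lemma~\ref{lem:lsc}.
Here we use that $DV_t\circ y_k\to DV_t\circ y$ boundedly in measure, by
Theorem~\ref{thm:compact}(iii).
\end{proof}

\subsection{Transport of states}
We recall some standard facts about the flow. The maps $\Phi_{t,s}$ are uniformly bi-Lipschitz,
and $(1+|\xi|)^{-1}\Phi_{t,s}(\xi)$ is continuous in $(t,s)$, uniformly in $\xi$. For fixed $s$
and every $r$, we have $D\Phi_{r,s}=G_r$ almost everywhere, where $r\mapsto G_r(\xi)$ solves
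\begin{equation}\label{eq:variational}
\dot G_r=(DV_r\circ\Phi_{r,s})\,G_r,\qquad G_s=\mathrm I .
\end{equation}
This follows by differentiating the integral equation of the flow, using the chain rule for a
Lipschitz map composed with a bi-Lipschitz one. In particular $G_r\in\GG$. Define
\[
\Upsilon_{t,s}(y,n):=(\Phi_{t,s}\circ y,\ n\circ\Phi_{s,t}).
\]

\begin{lemma}[Transport]\label{lem:transport}
The map $\Upsilon_{t,s}$ is a bijection from $\cQ_s$ onto $\cQ_t$. It leaves $z$ unchanged, and
$\Upsilon_{t,s}q$ is continuous in $(t,s,q)$. If $q\in\cQ_s$ has finite energy, then so does
$\Upsilon_{t,s}q$, and
\begin{gather}
\cE(t,\Upsilon_{t,s}q)=\cE(s,q)+\int_s^t\cP(r,\Upsilon_{r,s}q)\,dr,\label{eq:chain}\\
\cE(t,\Upsilon_{t,s}q)+c\le\kappa_{t,s}\,(\cE(s,q)+c),\qquad
\kappa_{t,s}:=\exp\Big|\int_s^t\lambda\,dr\Big|.\label{eq:gronwall}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi:=\Phi_{t,s}$, and let $\Phi^\eps$ be its mollifications. These maps are smooth, proper
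and uniformly Lipschitz. Pulling back test forms by $\mathrm{id}\times\Phi^\eps$ shows that
$\Phi^\eps\circ y$ is Cartesian. By $(\mathrm N^{-1})$, $D\Phi^\eps\circ y\to D\Phi\circ y$ almost
everywhere, so the minors of $D(\Phi^\eps\circ y)$ converge in $L^1$. Hence $\Phi\circ y\in\cY$ and
$D(\Phi\circ y)=(D\Phi\circ y)Dy$.

By \eqref{eq:area}, $\rho_{\Phi\circ y}=\rho_y\circ\Phi^{-1}$. Since $W^{1,1}(\R^N)$ is invariant
under bi-Lipschitz changes of variables, $\Upsilon_{t,s}q\in\cQ$, and the gradient of the new
director is $(Dn\,G_t^{-1})\circ\Phi^{-1}$. Taking traces commutes with composition by $\Phi$, so
$\Upsilon_{t,s}q\in\cQ_t$. The inverse map is $\Upsilon_{s,t}$. The invariance of $z$ is
immediate, and continuity follows from the properties of the flow.

If $V=0$, then \eqref{eq:chain} follows directly from \eqref{eq:loads}. In general,
\[
I(\Upsilon_{r,s}q)=\int_\Omega W((G_r\circ y)Dy,z)\,dx+\int_{\Omega^y}|Dn\,G_r^{-1}|^2\det G_r\,d\xi .
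\]
At almost every point, both integrands are absolutely continuous in $r$. By
\eqref{eq:variational}, their derivatives are the first two integrands of
$\cP(r,\Upsilon_{r,s}q)$, the second one pulled back by $\Phi_{r,s}$. By (W4) and Gronwall's
lemma, these derivatives are bounded by $C\lambda_0(r)(W(Dy,z)+1)$ and $C\lambda_0(r)|Dn|^2$,
respectively. Fubini's theorem therefore applies.

The terms with $f$ and $g$ are treated in the same way, by the pointwise product rule and
\eqref{eq:star}. The term with $h$ equals $\int_O\tilde h_r\cdot(n\circ\Phi_{s,0})\,d\xi$, whose
derivative is $\int_Ob_r\cdot(n\circ\Phi_{s,r})\,d\xi$. This proves \eqref{eq:chain}. Finally,
\eqref{eq:gronwall} follows from \eqref{eq:chain}, \eqref{eq:coerc} and Gronwall's lemma.
\end{proof}

\begin{lemma}[Limits of stable states]\label{lem:stable}
Let $p_k\in\cK_R$ be stable at time $s_k$, where $s_k\to t$. Suppose that
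$q_k:=\Upsilon_{t,s_k}p_k\to q$. Then $q$ is stable at time $t$, and
\[
\cE(t,q_k)\to\cE(t,q),\qquad\cP(t,q_k)\to\cP(t,q).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coerc} and \eqref{eq:gronwall}, the states $q_k$ lie in some $\cK_{R'}$. Given
$\hat q\in\cQ_t$, we test the stability of $p_k$ with $\Upsilon_{s_k,t}\hat q$. Using
\eqref{eq:gronwall} twice, we get
\[
\cE(t,q_k)+c\le\kappa_{t,s_k}^2\big(\cE(t,\hat q)+c+\cD(q_k,\hat q)\big).
\]
Since $\kappa_{t,s_k}\to1$, Lemmas~\ref{lem:lsc} and \ref{lem:loads} show that $q$ is stable. The
choice $\hat q=q$ gives $\cE(t,q_k)\to\cE(t,q)$. Hence $I(q_k)\to I(q)$, and the powers converge
by Lemma~\ref{lem:loads}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemmas~\ref{lem:lsc} and \ref{lem:loads}, the sublevels of $\cE(t,\cdot)$ in $\cQ_t$ are
compact. This gives the existence of minimizers. We construct the evolution in four steps.

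\emph{Step 1 (Time discretization).} Fix $k$ and let $t_i:=iT/k$. Set $p_0:=q^0$, and let $p_i$
minimize $\cE(t_i,\cdot)+\cD(p_{i-1},\cdot)$ on $\cQ_{t_i}$. By the triangle inequality, $p_i$ is
stable at time $t_i$. Comparison with $\Upsilon_{t_i,t_{i-1}}p_{i-1}$, which costs no dissipation,
gives
\[
\cE(t_i,p_i)+\cD(p_{i-1},p_i)\le\cE(t_i,\Upsilon_{t_i,t_{i-1}}p_{i-1}).
\]
Define $q^k_t:=\Upsilon_{t,t_i}p_i$ for $t\in[t_i,t_{i+1})$, and $q^k_T:=p_k$. Let
$\theta_k(t):=\cP(t,q_t^k)$. By \eqref{eq:gronwall} and \eqref{eq:coerc}, all the states $q^k_t$
lie in a single set $\cK_R$, and $|\theta_k|\le C\lambda$. By \eqref{eq:chain},
\begin{equation}\label{eq:discrete}
\cE(t,q_t^k)+\Var(q^k;[0,t])\le\cE(0,q^0)+\int_0^t\theta_k\,dr\qquad\text{for all }t .
\end{equation}

\emph{Step 2 (Selection of the limit).} The curves $t\mapsto z^k_t$ take values in a compact
subset of $L^1$ and have uniformly bounded variation. By Helly's principle we may assume that
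$z^k_t\to z_t$ in $L^1$ for every $t$. Let $\theta:=\limsup_k\theta_k\in L^1(0,T)$, and consider
\[
\mathcal S:=\Big\{(t,q)\in[0,T]\times\cK_R:\
\liminf_k\big(\mathsf d(q^k_t,q)+|\theta_k(t)-\theta(t)|\big)=0\Big\}.
\]
This set belongs to the product of the Lebesgue and Borel $\sigma$-algebras. Its $t$-sections are
nonempty because $\cK_R$ is compact. By Aumann's selection theorem \cite[Theorem~III.22]{CV},
there is a measurable curve $t\mapsto q_t$ with $(t,q_t)\in\mathcal S$ for all $t$.

Clearly $q_0=q^0$, and the $z$-component of $q_t$ is $z_t$. For each $t$ there is a subsequence
along which $q^k_t\to q_t$ and $\theta_k(t)\to\theta(t)$. By Lemma~\ref{lem:stable}, $q_t$ is
stable at time $t$ and $\cP(t,q_t)=\theta(t)$.

\emph{Step 3 (Upper energy estimate).} Fix $t$ and pass to the limit in \eqref{eq:discrete} along
this subsequence. The variation is lower semicontinuous under pointwise convergence of the
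$z$-components, and $\limsup_k\int_0^t\theta_k\le\int_0^t\theta$ by Fatou's lemma. This gives the
inequality ``$\le$'' in (ii).

\emph{Step 4 (Lower energy estimate).} Let $0=s_0<\dots<s_l=t$, and set $\tau(r):=s_i$ for
$r\in(s_{i-1},s_i]$. Test the stability of $q_{s_{i-1}}$ with $\Upsilon_{s_{i-1},s_i}q_{s_i}$,
apply \eqref{eq:chain}, and sum over $i$. We obtain
\begin{equation}\label{eq:lower}
\cE(t,q_t)+\Var(q;[0,t])\ge\cE(0,q^0)+\int_0^t\cP(r,\Upsilon_{r,\tau(r)}q_{\tau(r)})\,dr .
\end{equation}
Take the interior partition points from the grid $\sigma+\eps\mathbb Z$. The average over
$\sigma\in(0,\eps)$ of $\int_0^{t-\eps}\mathsf d(q_{\tau(r)},q_r)\,dr$ equals
\[
\frac1\eps\int_0^\eps\int_0^{t-\eps}\mathsf d(q_{r+a},q_r)\,dr\,da .
\]
This tends to $0$ as $\eps\to0$, by Lusin's theorem and the compactness of $\cK_R$. Hence there is
a sequence of partitions with $\tau_j(r)\to r$ and $q_{\tau_j(r)}\to q_r$ for almost every $r$.
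For such $r$ we also have $\Upsilon_{r,\tau_j(r)}q_{\tau_j(r)}\to q_r$. By Lemma~\ref{lem:stable},
the integrand in \eqref{eq:lower} tends to $\cP(r,q_r)$. It is bounded by $C\lambda(r)$, so
dominated convergence gives the inequality ``$\ge$'' in (ii). \qed

\begin{remark}[Injectivity]
The Ciarlet--Ne\v cas condition $\int_\Omega\det Dy\,dx=|\Omega^y|$ expresses injectivity almost
everywhere. It is preserved by $\Upsilon_{t,s}$ and by the convergences of
Theorem~\ref{thm:compact}. Hence Theorem~\ref{thm:main} remains true if this condition is added to
the definition of $\cQ_t$.
\end{remark}

\section{Nonexistence under linear growth in the cofactor}\label{sec:counter}

\subsection{Setting of the problem}
Let $N\ge3$ and $m:=N-1$. Writing $x=(x',x_N)$, we take
\[
\Omega:=\{|x'|<1,\ |x_N|<1\},\qquad\Lambda:=\{|x'|=1,\ |x_N|<1\}.
\]
We also set
\[
y_0(x):=(1+|x|^N)^{1/N}\frac{x}{|x|},\qquad
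H(\vartheta):=\vartheta^2-1-2\log\vartheta\ \ge(\vartheta-1)^2 .
\]
The map $y_0$ belongs to $W^{1,m}(\Omega;\R^N)$, satisfies $\det Dy_0=1$, and opens a cavity at
the origin. The class of cavity-free competitors is
\[
\cA:=\{y\in\cY\cap W^{1,m}(\Omega;\R^N):\ y=y_0\text{ on }\Lambda\}.
\]

\begin{theorem}[Nonexistence]\label{thm:counter}
There exist $f\in C_c^\infty(\Omega;\R^N)$, $\eta\in(0,1)$, and a convex function
$\Psi\in C^1([0,\infty))$ with
\begin{equation}\label{eq:Psi}
\eta s^m\le\Psi(s)\le s^m,\qquad0\le s\Psi'(s)\le m\Psi(s),\qquad
\lim_{s\to\infty}\frac{\Psi(s)}{s^m}=\eta,
\end{equation}
such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The functional
\[
y\mapsto\int_\Omega\big(\Psi(|Dy|)+H(\det Dy)-f\cdot y\big)\,dx
\]
has a finite infimum on $\cA$, which is not attained.
\item Let $W(F,z):=\Psi(|F|)+H(\det F)+2|z-e_N|$, and take $V=0$, $O=\R^N$, $h=0$, $d=y_0$. There
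are bounded loads $f_t,g_t$, affine in $t$, for which a stable state exists at time $0$ but none
exists at time $T$. In particular, there is no energetic solution.
\end{enumerate}
\end{theorem}

The density in (ii) satisfies (W1), (W3) and (W4). It also satisfies every part of (W2) except
superlinear growth in the minors of order $N-1$, for which we only have $W\ge c|\cof F|$.

The idea of the proof is as follows. The cavity of $y_0$ can be pushed out of the body through a
thin tube, at a bounded cost that concentrates on large gradients. We choose $\Psi$ so that it
always pays to concentrate this cost further.

\subsection{A Lavrentiev gap}
\begin{lemma}[Removing the cavity]\label{lem:tube}
For $0<\eps<1/4$ there are bi-Lipschitz maps $y_\eps\in\cA$, bounded in $W^{1,m}$, such that
$y_\eps\to y_0$ in $W^{1,1}$ and $\int_\Omega H(\det Dy_\eps)\,dx\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
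Let $r:=|x'|$. Define $a(r):=\eps$ for $r\le\eps$ and $a(r):=1$ for $r\ge2\eps$. On $[\eps,2\eps]$,
let $a$ be the increasing function joining these values for which $a-(\eps/a)^{1/m}$ is affine in
$r$. The slope of this affine function is at most $2/\eps$. Hence
\begin{equation}\label{eq:a}
(a')^m\big(1+\eps a^{-m-1}\big)\le C\eps^{-m}.
\end{equation}
Set
\[
\psi_\eps(x):=\big(x',\ a(r)x_N-2(\eps-r)^+\big),\qquad y_\eps:=y_0\circ\psi_\eps .
\]
The map $\psi_\eps$ is bi-Lipschitz, equals the identity for $r\ge2\eps$, and has determinant
$a\in[\eps,1]$. Moreover $\eps/4\le|\psi_\eps|\le2$ on $\overline\Omega$: for $r<\eps/4$ its last
component is at most $-\eps/2$. Therefore $y_\eps$ is bi-Lipschitz and belongs to $\cA$, and
\[
\int_\Omega H(\det Dy_\eps)\,dx\le C\eps^mH(\eps)\to0 .
\]

For $|x|\le2$ we have $|Dy_0|\le C/|x|$ and $|\partial_Ny_0|\le C(1+r/|x|^2)$. Thus
$|Dy_\eps|\le C/\eps$ for $r<\eps$, while for $\eps<r<2\eps$
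\[
|Dy_\eps|\le\frac C\eps+Ca'\Big(1+\frac{r|x_N|}{r^2+a^2x_N^2}\Big).
\]
Since $m\ge2$, the substitution $x_N=r\zeta/a$ gives
\[
\int_\R\Big(\frac{r|x_N|}{r^2+a^2x_N^2}\Big)^mdx_N
=\frac r{a^{m+1}}\int_\R\frac{|\zeta|^m}{(1+\zeta^2)^m}\,d\zeta\le C\eps a^{-m-1}.
\]
By \eqref{eq:a}, we conclude that $\int_{-1}^1|Dy_\eps|^m\,dx_N\le C\eps^{-m}$ for almost every
$r<2\eps$. The disc $\{r<2\eps\}\subset\R^m$ has measure $C\eps^m$, so $(y_\eps)$ is bounded in
$W^{1,m}$. As $y_\eps=y_0$ outside a set of vanishing measure, H\"older's inequality gives
convergence in $W^{1,1}$.
\end{proof}

\begin{lemma}[Gap]\label{lem:gap}
There is $f\in C_c^\infty(\Omega;\R^N)$ such that the functional
\[
E(y):=\int_\Omega\big(|Dy|^m+H(\det Dy)-f\cdot y\big)\,dx
\]
satisfies $\inf_{\cA}E>E(y_0)$.
\end{lemma}

\begin{proof}
Let $\mathcal V:=\{v\in W^{1,m}(\Omega;\R^N):v=0\text{ on }\Lambda\}$, with norm
$\|v\|:=\|Dv\|_{L^m}$. Define $\ell\in\mathcal V'$ by
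\[
\ell(v):=m\int_\Omega|Dy_0|^{m-2}Dy_0:Dv\,dx .
\]
By uniform convexity, there is $c_m>0$ such that, for $y\in\cA$ and $v:=y-y_0$,
\[
\int_\Omega\big(|Dy|^m+H(\det Dy)-|Dy_0|^m\big)\,dx-\ell(v)\ \ge\
c_m\|v\|^m+\int_\Omega H(\det Dy)\,dx=:\Delta(y).
\]

We claim that $2\gamma:=\inf_{\cA}\Delta>0$. Otherwise, some sequence in $\cA$ would converge to
$y_0$ strongly in $W^{1,m}$, with determinants converging to $1$ in $L^2$. All the minors would
converge in $L^1$, so that $y_0\in\cY$. But $(y_0)_\#\delta$ vanishes in the unit ball and tends to
$\delta(0)=1$ as $|\xi|\downarrow1$. This contradicts Lemma~\ref{lem:push}.

The space $\mathcal V$ is reflexive, and only its zero element annihilates
$C_c^\infty(\Omega;\R^N)$. Hence $C_c^\infty(\Omega;\R^N)$ is dense in $\mathcal V'$. If
$\|f-\ell\|_{\mathcal V'}\le\sigma$, then
\[
E(y)-E(y_0)\ge\Delta(y)-\sigma\|v\|\ge\gamma+\tfrac12c_m\|v\|^m-\sigma\|v\|
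\qquad\text{for all }y\in\cA .
\]
For small $\sigma$ the right-hand side is at least $\gamma/2$.
\end{proof}

\subsection{From the gap to non-attainment}
The next lemma uses no topology.

\begin{lemma}[Non-attainment]\label{lem:abstract}
Let $\cA$ be any set, and let $E_R\colon\cA\to[0,\infty]$, for $R\ge R_0$, increase pointwise to
$E$ as $R\to\infty$. Suppose that there are $\theta_0<\inf E$ and $C_0<\infty$ such that, for every
$R$, some $y\in\cA$ satisfies $E_R(y)\le\theta_0$ and $E(y)\le C_0$. Then there are numbers
$R_0<R_1<R_2<\cdots$ and $\beta_j>0$, with $\sum_j\beta_j<\infty$, such that
\[
J:=E+\sum_{j\ge1}\beta_jE_{R_j}
\]
has a finite infimum which is not attained.
\end{lemma}

\begin{proof}
\emph{Step 1 (Choice of the weights).} Choose $\theta_0<\theta_1<\cdots$ with limit
$\theta_\infty<\inf E$. Let $\eps_0:=C_0$ and
\[
\beta_{j+1}:=\frac{2\eps_j}{\theta_{j+1}-\theta_j}\qquad(j\ge0).
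\]
Here $\eps_1,\eps_2,\ldots>0$ are chosen successively, so small that $\eps_{j+1}\le\eps_j/2$ and
$C_0(2+\beta_1)\beta_{j+2}\le\eps_j/2$. Then
\begin{equation}\label{eq:tail}
C_0(2+\beta_1)\sum_{i\ge j+2}\beta_i\le\eps_j\qquad(j\ge0).
\end{equation}
In particular $\sum_{i\ge2}\beta_i\le1$.

\emph{Step 2 (Choice of the scales).} Write $J_j:=E+\sum_{i=1}^j\beta_iE_{R_i}$, so that $J_0=E$.
Note that $\inf J_j\le(2+\beta_1)C_0$. We choose $R_j$ inductively so that the following holds:
\begin{equation}\label{eq:ind}
\text{for every $R$ there is $y$ with }E_R(y)\le\theta_j\text{ and }J_j(y)\le\inf J_j+\eps_j .
\end{equation}
For $j=0$ this follows from the hypothesis. Assume \eqref{eq:ind} for some $j$, and let
$\mu(R):=\inf(J_j+\beta_{j+1}E_R)$. The function $\mu$ is nondecreasing, and \eqref{eq:ind} gives
\[
\mu(R)\le\inf J_j+\eps_j+\beta_{j+1}\theta_j .
\]
Since $J_j(y)\ge\inf J_j$, the definition of $\beta_{j+1}$ yields the implication
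\begin{equation}\label{eq:impl}
J_j(y)+\beta_{j+1}E_R(y)\le\mu(R)+\eps_j\quad\Longrightarrow\quad E_R(y)\le\theta_{j+1}.
\end{equation}
Choose $R_{j+1}>R_j+1$ such that $\sup\mu\le\mu(R_{j+1})+\eps_{j+1}/2$. Given $R\ge R_{j+1}$, take
$y$ with
\[
J_j(y)+\beta_{j+1}E_R(y)\le\mu(R)+\eps_{j+1}/2 .
\]
Then $E_R(y)\le\theta_{j+1}$ by \eqref{eq:impl}. Since $E_{R_{j+1}}\le E_R$ and
$\mu(R_{j+1})=\inf J_{j+1}$, we also have $J_{j+1}(y)\le\inf J_{j+1}+\eps_{j+1}$. Smaller values of
$R$ are covered by monotonicity. This proves \eqref{eq:ind} for $j+1$.

\emph{Step 3 (Conclusion).} As $E_R\le E\le J_{j+1}$, we have
$J_{j+1}\le J\le(1+\sum_{i\ge j+2}\beta_i)J_{j+1}$. By \eqref{eq:tail},
\[
\inf J\le\inf J_{j+1}+\eps_j<\infty .
\]
If $y$ minimized $J$, it would satisfy the premise of \eqref{eq:impl} with $R=R_{j+1}$, for every
$j$. Hence $E_{R_{j+1}}(y)\le\theta_\infty$ for every $j$. Letting $j\to\infty$ gives
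$E(y)\le\theta_\infty<\inf E$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
\emph{Claim (i).} Let $f$ and $E$ be as in Lemma~\ref{lem:gap}. Define
\[
\Psi_R(s):=\int_0^sm\min\{\sigma,R\}^{m-1}\,d\sigma .
\]
This function is convex, Lipschitz and of class $C^1$. It satisfies $s\Psi_R'\le m\Psi_R$, equals
$s^m$ on $[0,R]$, and increases to $s^m$ as $R\to\infty$. Let $E_R$ be obtained from $E$ by
replacing $|Dy|^m$ with $\Psi_R(|Dy|)$.

On $\cA$ we have $|\int_\Omega f\cdot y\,dx|\le C(1+\|Dy\|_{L^1})$. Hence $E_{R_0}$ is bounded below
for every sufficiently large $R_0$. After adding one constant to $E$ and to all the $E_R$, we may
assume that $E_R\ge0$ for $R\ge R_0$.

Fix $\theta_0$ with $E(y_0)<\theta_0<\inf_{\cA}E$. By Lemma~\ref{lem:tube}, $E(y_\eps)$ is bounded,
and for each $R$
\[
E_R(y_\eps)\to E_R(y_0)\le E(y_0)<\theta_0\qquad\text{as }\eps\to0 .
\]
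Thus Lemma~\ref{lem:abstract} applies. Set
\[
\eta:=\Big(1+\sum_j\beta_j\Big)^{-1},\qquad
\Psi(s):=\eta\Big(s^m+\sum_j\beta_j\Psi_{R_j}(s)\Big).
\]
Then $\Psi$ is convex and of class $C^1$, and it satisfies \eqref{eq:Psi}; the limit follows by
dominated convergence. Up to an additive constant, $\eta J$ is the functional in (i). This proves
(i). Note also that $\Psi(s)=s^m$ for $s\le R_0$.

\emph{Claim (ii).} The map
\[
y_1(x):=y_0\big(x',x_N-2(1-|x'|^2)\big)
\]
is smooth on $\overline\Omega$, belongs to $\cA$, and has $\det Dy_1=1$. We may assume that $R_0$
was chosen larger than $\|Dy_1\|_{L^\infty}$. Let $S:=m|Dy_1|^{m-2}Dy_1$, which is smooth, and let
$\nu$ be the outer normal to $\partial\Omega$. Define the loads by affine interpolation between
\[
(f_0,g_0):=(-\Div S,\ S\nu)\qquad\text{and}\qquad(f_T,g_T):=(f,0).
\]
Then $\cL(0,q)=\int_\Omega S:Dy\,dx$, and $S$ is the derivative at $Dy_1$ of the convex function
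$F\mapsto\Psi(|F|)$. Since $H\ge0=H(1)$, the state $(y_1,e_N)$ minimizes $\cE(0,\cdot)$. It is
therefore stable at time $0$.

Suppose that $(y,n)$ is stable at time $T$. Then $y\in\cA$. Comparison with $(y,e_N)$ gives
$2\|z-e_N\|_{L^1}\le\|z-e_N\|_{L^1}$, so $z=e_N$. Comparison with $(\hat y,e_N)$, for arbitrary
$\hat y\in\cA$, now shows that $y$ minimizes the functional in (i). This is impossible. \qed

\begin{remark}
The proof of (i) works with the same $f$ in any subclass of $\cA$ that contains the maps $y_\eps$,
with $\Psi$ depending on the subclass. Thus requiring injectivity, or even bi-Lipschitz
regularity, does not restore existence. For $N=3$, the density in (i) is exactly neo-Hookean on
$\{|F|\le R_0\}$, and $R_0$ may be taken arbitrarily large.
\end{remark}

\section*{Appendix}
\setcounter{subsection}{0}\setcounter{theorem}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
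\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection{Poincar\'e and trace inequalities}
The following estimate is well known. We include a proof to show that $(\Delta_2)$ is not needed.

\begin{lemma}[Inequalities in Orlicz norm]\label{lem:poincare}
Let $A$ be any N-function, and let $\haus(\Lambda)>0$. Then, for $v\in W^{1,1}(\Omega)$,
\[
\|v\|_{L^A(\Omega)}+\|v\|_{L^A(\partial\Omega)}
\le C\big(\|Dv\|_{L^A(\Omega)}+\|v\|_{L^1(\Lambda)}\big).
\]
\end{lemma}

\begin{proof}
Let $v_\Omega$ be the mean of $v$. In a Lipschitz domain,
$|v(x)-v_\Omega|\le C\int_\Omega|Dv(\tilde x)||x-\tilde x|^{1-N}d\tilde x$ almost everywhere. The
kernel has bounded integrals in each variable, so Jensen's inequality gives
$\|v-v_\Omega\|_{L^A}\le C\|Dv\|_{L^A}$. Moreover $|v_\Omega|\le C(\|Dv\|_{L^1}+\|v\|_{L^1(\Lambda)})$.
This bounds the first term.

For $s>0$, the $W^{1,1}$ trace inequality applied to $(|v|-s)^+$ gives
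\[
\int_{\partial\Omega}(|v|-s)^+\,d\haus\le C\int_{\{|v|>s\}}(|v|+|Dv|)\,dx
\le C\int_\Omega(2|v|+|Dv|-s)^+\,dx .
\]
Integrate this against the measure $dA'(s)$, using $A(t)=\int_0^\infty(t-s)^+\,dA'(s)$. We find
$\int_{\partial\Omega}A(|v|)\le C\int_\Omega A(2|v|+|Dv|)$. By convexity of $A$, this bounds the
second term.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:consistent}}
We use the following facts from \cite{HS} and \cite[Section~2]{BS}. There is a family
$\mathcal U_y$ of $C^2$ domains $U\subset\subset\Omega$, which contains almost every domain
parallel and close to a given smooth one. For $U\in\mathcal U_y$, the precise representative $y^*$
is continuous on $\partial U$ and belongs to $W^{1,A}(\partial U;\R^N)$. The set $\imt(y,U)$ is open
and bounded, its boundary lies in $y^*(\partial U)$, and it agrees with $\img(y,U)$ up to a null
set. Finally,
\[
\Theta:=\imt(y,\Omega)=\bigcup_{U\in\mathcal U_y}\imt(y,U).
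\]

Under \eqref{eq:I} we have $L^A\subset L^{N-1,1}$. By \cite{KKM}, a continuous Sobolev map of
$N-1$ variables with gradient in $L^{N-1,1}$ sends null sets to $\haus$-null sets. Hence
$y^*|_{\partial U}$ sends $\haus$-null sets to $\haus$-null sets. For $N=2$ this is just absolute
continuity on curves.

\emph{Step 1 (Necessity).} Let $(y,n)\in\cQ$ and $U\in\mathcal U_y$. Almost everywhere on
$\imt(y,U)$ we have $\rho_y\ge\min\{1,\min_{\overline U}\delta\}>0$. On this open set,
$n=(\rho_yn)/\rho_y$ is therefore weakly differentiable, with gradient $Dn$ by \eqref{eq:product}.
Hence $n\in W^{1,2}(\Theta;\SN)$.

\emph{Step 2 (Sufficiency).} Let $n\in W^{1,2}(\Theta;\SN)$. Let $\mathcal W$ be the set of all
$w\in W^{1,1}(\R^N)$, with $0\le w\le\chi_\Theta$ almost everywhere, such that
$D(wn)=n\otimes Dw+w\,Dn$ in $\R^N$. Since $|\Theta|<\infty$, the set $\mathcal W$ is closed in
$W^{1,1}$. It contains every $w\in W^{1,1}(\R^N;[0,1])$ with compact support in $\Theta$. We must
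show that $\rho_y\in\mathcal W$.

For $\sigma>0$ set $w_\sigma:=\min\{1,y_\#(\delta-\sigma)^+\}$. By Lemma~\ref{lem:push},
$w_\sigma\to\rho_y$ in $W^{1,1}$ as $\sigma\to0$. So it suffices to prove that
$w_\sigma\in\mathcal W$.

By $(\mathrm N^{-1})$, $y^*(x)\in\Theta$ for almost every $x\in\Omega$. By the coarea formula, we
can choose $U\in\mathcal U_y$ containing $\{\delta\ge\sigma\}$ such that $y^*(x)\in\Theta$ for
$\haus$-almost every $x\in\partial U$. The compact set $Y:=y^*(\partial U)\setminus\Theta$ is then
$\haus$-null. Covering it by small balls, we find $\zeta_j\in C_c^\infty(\R^N;[0,1])$, equal to $1$
near $Y$, with $\zeta_j\to0$ in $W^{1,1}$.

The function $w_\sigma$ vanishes almost everywhere outside $\imt(y,U)$, and the closure of this
set lies in $\Theta\cup Y$. Hence $(1-\zeta_j)w_\sigma$ has compact support in $\Theta$ and belongs
to $\mathcal W$. It converges to $w_\sigma$ in $W^{1,1}$, which completes the proof. \qed

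\end{document}
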